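\documentclass[twoside]{amsart}
\usepackage{amssymb}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\Cur}{\mathcal{C}}
\newcommand{\aFr}{\mathfrak{a}}
\newcommand{\bFr}{\mathfrak{b}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}

\title[General Thomae formula in infinite genus]
{General Thomae formula \\ for hyperelliptic curves of infinite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks[4]

\begin{document}

\begin{abstract}
Bernatska's general Thomae formula evaluates the lowest non-vanishing derivatives of hyperelliptic theta functions at half-periods. We extend it to curves with infinitely many complex branch points, under a sharp hypothesis. If the branch points are joined in pairs by cuts, for instance straight ones, then the theta series converges if and only if the cross-ratios of the pairs are summable. In that case the formula holds for half-periods of every finite multiplicity, with no undetermined root of unity.

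For real branch points the convergent series is entire on $\ell^\infty$. This covers Hill operators with potentials in $H^{-1}$. For isolated real cuts a renormalized formula holds even when the series diverges.
\end{abstract}

\maketitle

\section{Introduction}
Thomae \cite{Tho} expressed the theta constants of a hyperelliptic curve, and the gradients of its odd theta functions, through branch points and periods. Bernatska \cite{Ber} did the same for the derivatives of order $m$ at a half-period of any multiplicity $m$. Her general Thomae formula contains an eighth root of unity, which is discussed further in \cite{Ber2}. In another direction, Thomae's results were carried over to cyclic and abelian covers of the line \cite{BR,Nak,KZ,EKZ}. All these papers concern compact Riemann surfaces.

The spectral curves of integrable systems usually have infinite genus. Theta functions were constructed by McKean and Trubowitz \cite{MT} for Hill's surfaces, by Feldman, Kn\"orrer and Trubowitz \cite{FKT} for surfaces subject to a list of geometric axioms, and in a renormalized form by M\"uller, Schmidt and Schrader \cite{MSS} for a class of hyperelliptic surfaces. These works give sufficient conditions for convergence. To our knowledge, neither a necessary and sufficient condition nor a Thomae formula for singular half-periods was known in infinite genus.

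We obtain both. The condition is that the cross-ratios $\lambda_{ij}$ of the ends of the cuts be summable, and under this condition the general Thomae formula holds. The main difficulty is that the classical formula controls only certain sums of terms of the theta series, and for complex branch points the terms may cancel. We bound this cancellation uniformly in the genus.

Several ingredients are borrowed. The determinantal shape of the lowest Taylor term is the Riemann--Kempf theorem \cite{Kem}. The lattice estimates use an inequality of Regev and Stephens-Davidowitz \cite{RS}. Lemma~\ref{L:area} is a version of Gronwall's area theorem. In the real case we use Borchardt's mean, and the method of bounding moments through Lee--Yang zeros, as in \cite{New}.

Section~\ref{s:prel} fixes notation and proves three lemmas. The main theorem is stated and proved in Section~\ref{s:main}. Section~\ref{s:cor} deals with real branch points, Hill operators and divergent series, and Section~\ref{s:concl} lists what is left open.

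\section{Preliminaries}\label{s:prel}

\subsection{Hyperelliptic curve}
A \emph{system of cuts} is a finite or countable family $\{\gamma_j\}_{j\in\N}$ of pairwise disjoint Jordan arcs whose union is bounded in $\mathbb{C}$. The cut $\gamma_j$ runs from $a_j$ to $b_j$. These ends are the branch points, and $\ell_j=|b_j-a_j|$. The system is \emph{regular} if $\diam\gamma_j\leqslant\kappa\ell_j$ for some $\kappa$ and all $j$. Finite systems and systems of straight cuts are regular. A cut is \emph{isolated} if its distance from the union of the others is positive. For $i\neq j$ put
\[
\lambda_{ij}=\frac{(b_i-a_i)(b_j-a_j)}{(a_i-a_j)(b_i-b_j)},\qquad
\Lambda_{ij}=\int_{\gamma_i}\int_{\gamma_j}\frac{\rmd x\,\rmd x'}{(x-x')^2},
\qquad\text{so that}\quad \rme^{-\Lambda_{ij}}=1-\lambda_{ij}.
\]

A set $N\subset\N$ of $g+1$ indices defines the curve of genus $g$
\[
\Cur_N:\quad y^2=\prod_{j\in N}(x-a_j)(x-b_j).
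\]
Its upper sheet is the complement of the cuts $\gamma_j$, $j\in N$, with $y\sim x^{g+1}$ at infinity. The cycle $\aFr_j$ goes counterclockwise around $\gamma_j$ on this sheet.

A finite system is \emph{standard} if the cuts are real segments and $a_j<b_j$. In this case fix $j_0\in N$. For $j\ne j_0$ take disjoint loops, symmetric in the real axis and crossing it only on $\gamma_{j_0}$ and $\gamma_j$. They lift to cycles $\bFr_j$ which complete the $\aFr_j$, $j\neq j_0$, to a canonical basis. The normalized period matrix $\tau$ is purely imaginary.

A \emph{marking} of a finite system is an isotopy of the plane which carries a standard system to it, taken up to homotopy. It transports the cycles and the left-to-right order $\prec$ of the cuts. \emph{All fractional powers of quantities that are positive for standard systems are defined by continuation along the marking.} A marking of an infinite system is a choice of markings of its finite subsystems, compatible with forgetting cuts. Markings exist by induction, because a new cut can be moved to a real segment in the complement of a standard system.

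\subsection{Theta functions}
Let $V_N=\{n\in\mathbb{R}^N\mid\sum n_j=0\}$, $\Lat_N=V_N\cap\mathbb{Z}^N$, and $\Lat=\bigcup_N\Lat_N$. On $V_N$ define
\[
Q_N(n)=-\pi\rmi\sum_{i,j\neq j_0}\tau_{ij}n_in_j,\qquad q_N=\Re Q_N .
\]
A quadratic form and its bilinear form are denoted by the same letter. Let $\eta_n$ be the holomorphic differential on $\Cur_N$ with $\aFr_j$-periods $2\pi\rmi n_j$. By Riemann's bilinear relation, $2\pi q_N(n)$ is the integral of $|\eta_n/\rmd x|^2$ over the plane. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{annulus}
q_N(n)\geqslant n_j^2\log R
\end{equation}
if $\gamma_j$ is separated from the other cuts by an annulus conformal to $\{1<|z|<R\}$. In particular $n_j^2\leqslant C_jq_N(n)$ for an isolated cut, with $C_j$ independent of $N$.

For a standard system $\eta_n/\rmd x$ is the Cauchy transform of a signed measure whose potential is constant on each cut. Therefore
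\begin{equation}\label{energy}
Q_N(n)=\min\iint\log\frac1{|x-x'|}\,\rmd\nu(x)\,\rmd\nu(x'),
\end{equation}
where $\nu$ runs over signed measures of finite energy on $\bigcup_{j\in N}\gamma_j$ with $\nu(\gamma_j)=n_j$. By continuation, $Q_N$ never depends on $j_0$.

A \emph{characteristic} $[H,\varepsilon]$ consists of a finite set $H\subset\N$ of even cardinality and an arbitrary $\varepsilon\in\{0,1\}^{\N}$. Take $\delta\in V_H$ with entries $\pm\frac12$, and for $N\supset H$ put
\begin{equation}\label{theta}
\theta_N[H,\varepsilon](t)=\sum_{n\in\Lat_N+\delta}\exp\big({-}Q_N(n)+\rmi\, n\cdot(t+\pi\varepsilon)\big).
\end{equation}
This is the theta function of $\Cur_N$ with a half-integer characteristic, in the variables $v_j=(t_j-t_{j_0})/2\pi$. We write $\theta_N$ for $\theta_N[\emptyset,0]$.

Limits in $N$ are taken over the directed set of finite subsets of $\N$. Let $w_N=\rme^{-Q_N}$ on $\Lat_N$, and $w_N=0$ on the rest of $\Lat$. We say that \emph{the theta series converges} if $w_N$ has a limit in $\ell^1(\Lat)$. If $Q=\lim Q_N$ exists, then $\theta[H,\varepsilon]$ denotes the series \eqref{theta} with $Q$ and $\Lat$ in place of $Q_N$ and $\Lat_N$.

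\subsection{Characteristics and partitions}
A characteristic assigns signs to the branch points:
\begin{equation}\label{signs}
\sigma(a_j)=(-1)^{\varepsilon_j+\#\{i\in H\,\mid\, i\prec j\}},\qquad
\sigma(b_j)=\begin{cases}\phantom{-}\sigma(a_j),&j\in H,\\-\sigma(a_j),&j\notin H.\end{cases}
\end{equation}
Let $\I=\{\sigma=1\}$ and $\J=\{\sigma=-1\}$. In finite genus this is the usual partition attached to the half-period, see \cite[Sect.\,2]{Ber} or \cite[p.\,13]{Fay}. Indeed, the zero characteristic corresponds to $\{a_j\}\cup\{b_j\}$. Changing $\varepsilon_j$ moves both ends of $\gamma_j$ to the opposite parts. Changing the membership in $H$ of two consecutive cuts $i\prec j$ moves $b_i$ and $a_j$.

The \emph{multiplicity} is the integer $m=-\frac12\sum_{j\in H}\sigma(a_j)$. Replacing $\varepsilon$ by $1-\varepsilon$ changes the signs of $\sigma$, $m$ and $t$, so we always assume $m\geqslant0$.

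\subsection{Factors of the formula}
Below $\prod'$ runs over all $i\prec j$ in $N$, all ends $e$ of $\gamma_i$, and all ends $e'$ of $\gamma_j$. Let $\omega$ be the matrix of periods $\frac1{2\pi\rmi}\oint_{\aFr_j}x^p\rmd x/y$ with $0\leqslant p<g$ and $j\neq j_0$. Put
\begin{gather*}
D_N=\pm\det\omega\ {\prod}'(e'-e)^{1/4},\qquad
\Pi_N=\prod_{j\in H}(b_j-a_j)^{1/4}\ {\prod}'(e'-e)^{\sigma(e)\sigma(e')/8},\\
W_N(x)=\prod_{j\in N}(x-a_j)^{\sigma(a_j)/2}(x-b_j)^{\sigma(b_j)/2}.
\end{gather*}
The sign makes $D_N$ positive for standard systems. Each factor of $W_N$ is single-valued off $\gamma_j$ and asymptotic to a power of $x$ at infinity, so $W_N\sim x^{-2m}$. For a finite system $N=\N$, with $\Delta$ denoting the Vandermonde determinant,
\begin{equation}\label{classical}
D_N^4\,\Pi_N^8=(\det\omega)^4\Delta(\I)^2\Delta(\J)^2,\qquad W_N=\frac1y\prod_{e\in\I}(x-e).
\end{equation}

\subsection{Auxiliary lemmas}
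Let $q$ be a positive definite form on a space containing a lattice $L$, and let $\vartheta(x)=\sum_{n\in L}\rme^{-q(n)+\rmi n\cdot x}$. Poisson summation shows that $\vartheta(x)>0$ for real $x$, and that a shift of $L$ inside its real span does not increase $\sum\rme^{-q}$. Consequently
\begin{align}
\sum_{n\in L+\zeta}\rme^{-q(n)}&\leqslant\rme^{-a}\vartheta(0)&&\text{if $q\geqslant a$ on $\zeta+\mathbb{R}L$},\label{shift}\\
\sum_{n\in L}\rme^{-q(n)+2\varphi(n)}&\leqslant\rme^{a}\vartheta(0)&&\text{if $\varphi$ is real linear and $\varphi^2\leqslant aq$}.\label{subgauss}
\end{align}
It also shows that $f=\vartheta/\vartheta(0)$ is the normalized periodic Gaussian of the dual lattice. The main theorem of \cite{RS} then says that
\begin{equation}\label{RS}
f(x)^2f(x')^2\leqslant f(x+x')f(x-x').
\end{equation}

\begin{lemma}\label{L:min}
If $\vartheta(0)\leqslant B$, then $\vartheta(x)\geqslant\mu(B):=(2B)^{-16B^2}$ for all real $x$, whatever the rank of $L$.
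\end{lemma}
\begin{proof}
We have $0<f\leqslant1$, and the mean of $f$ over the torus is $1/\vartheta(0)\geqslant 1/B$. So the compact set $X=\{f\geqslant1/(2B)\}$ has measure at least $1/(2B)$. By Macbeath's theorem \cite{Mac}, $|Z+Z|\geqslant\min(1,2|Z|)$ for compact subsets $Z$ of a torus. Thus the $2^k$-fold sum of $X$ is the whole torus when $2B\leqslant2^k<4B$. By \eqref{RS}, $f(x+x')\geqslant f(x)^2f(x')^2$. Hence $\vartheta\geqslant f\geqslant(2B)^{-4^k}$ everywhere.
\end{proof}

The next lemma limits the cancellation inside the classes modulo $2$.

\begin{lemma}\label{L:cancel}
Let $Q$ be a complex quadratic form on a lattice $L$ with $q=\Re Q$ positive definite. Put $w=\rme^{-Q}$, and $A(S)=\sum_{n\in S}w(n)$ for $S\in L/2L$. Then
\begin{equation}\label{l2}
\sum_{n\in L}|w(n)|^2\leqslant\sum_S|A(S)|^2.
\end{equation}
Suppose the left hand side is at most $B$, and let $\mu=\mu(B)$. Let $L'\subset L''$ be primitive sublattices of $L$. For $c\in L/L'$ put $r(c)=\big(\sum_{n\in c}|w(n)|^2\big)^{1/2}$, and
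\[
Y=\sum_{c\neq0}r(c),\qquad Y''=\sum_{c\not\subset L''}r(c),\qquad r''=\sup_{c\not\subset L''}r(c).
\]
Then for every $c$ and every $E\subset L/2L$
\begin{gather}
\sum_{n\in c}|w(n)|\leqslant\big(2^{\rank L'}B\big)^{1/2}\,r(c),\label{l1}\\
\sqrt\mu\;Y''\leqslant4YY''+\sum_{S\notin E}|A(S)|+2|E|\sqrt B\,r''.\label{boot}
\end{gather}
\end{lemma}
\begin{proof}
Let $A(c,S)$ and $P(c,S)$ be the sums of $w$ and of $|w|$ over $c\cap S$. Both are even in $c$. The pairs $n\equiv n'$ modulo $2L$ are exactly the pairs $(p+p',p-p')$ with $p,p'\in L$. This substitution gives
\begin{gather}
\sum_S|A(c,S)|^2=\sum_{p\in c}|w(p)|^2\sum_{p'\in L'}\rme^{-2q(p')-4\rmi\Im Q(p,p')},\label{id1}\\
\sum_SP(c,S)P(c',S)=G(c,c')^2,\qquad G(c,c'):=r\Big(\frac{c+c'}2\Big)\,r\Big(\frac{c-c'}2\Big),\label{id2}
\end{gather}
where $G(c,c')=0$ if $c+c'$ is not divisible by $2$.

Every inner sum in \eqref{id1} is positive. Taking $L'=L$ and keeping only $p=0$ gives \eqref{l2}. In general Lemma~\ref{L:min} gives $\|A(c,\cdot)\|\geqslant\sqrt\mu\,r(c)$, where the norm is that of $\ell^2$. By \eqref{id2}, $\|P(c,\cdot)\|\leqslant\sqrt B\,r(c)$. Since $c$ meets $2^{\rank L'}$ classes $S$, this proves \eqref{l1}.

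For each $S$ choose a class $c(S)$ at which $P(\cdot,S)$ is largest. Let $\|\cdot\|_{c'}$ be the $\ell^2$-norm over $\{S\mid c(S)=c'\}$. On this set $P(c,S)^2\leqslant P(c,S)P(c',S)$, so
\[
\|A(c,\cdot)\|_{c'}\leqslant G(c,c').
\]
If $c\not\subset L''$ and $c'\neq\pm c$, then both classes $(c\pm c')/2$ are non-zero and at least one is not in $L''$. So the sum of $G(c,c')$ over all such pairs is at most $2YY''$. Therefore
\[
\sqrt\mu\,Y''\leqslant\sum_{c\not\subset L''}\sum_{c'}\|A(c,\cdot)\|_{c'}
\leqslant2YY''+\sum_{c'\not\subset L''}2\|A(c',\cdot)\|_{c'}.
\]
In the last sum the classes $S\in E$ contribute at most $2|E|\sqrt B\,r''$. For the other classes we write $2A(c',S)=A(S)-\sum_{c\neq\pm c'}A(c,S)$. Since $G$ is symmetric, they contribute at most $\sum_{S\notin E}|A(S)|+2YY''$.
\end{proof}

\begin{lemma}\label{L:area}
If a branch point $e$ of $\Cur_N$ is at distance at least $d$ from all the others, then $|\partial_e\log D_N|\leqslant3/(4d)$.
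\end{lemma}
\begin{proof}
Let $P$ be the polynomial of degree at most $g$ with $P(e)=1$ for which $\Omega=P(x)\rmd x/((x-e)y)$ has zero $\aFr$-periods. Compute $\det\omega$ in the basis $(x-z)^p\rmd x/y$, differentiate in $e$, and put $z=e$. For $p\geqslant1$ the derivative of the $p$-th element is half the preceding one. For $p=0$ it is $\frac12\Omega-\frac12\frac{P(x)-1}{x-e}\frac{\rmd x}y$. Hence $\partial_e\log\det\omega=-P'(e)/2$.

In the coordinate $\xi=\sqrt{x-e}$ the differential $\Omega$ is a multiple of $\rmd\big({-}\xi^{-1}+\sum_{k\geqslant1}\beta_k\xi^k\big)$, where $\beta_1=P'(e)-\frac12\sum_{e'\neq e}(e-e')^{-1}$. If $e^*$ is the other end of the cut, we get
\[
\partial_e\log D_N=-\frac{\beta_1}2-\frac1{4(e-e^*)}.
\]
Let $\rho^2<d$, and integrate $\rmi\,\Omega\wedge\overline\Omega$ over $\Cur_N\setminus\{|\xi|<\rho\}$. The period terms of the bilinear relation vanish, because the $\aFr$-periods do. The boundary term is a positive multiple of $\rho^{-2}-\sum k|\beta_k|^2\rho^{2k}$. This must be non-negative, so $|\beta_1|\leqslant1/d$.
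\end{proof}

\section{Main Theorem}\label{s:main}

\begin{teo}[General Thomae formula in genus $g\leqslant\infty$]\label{T:main}
Let $a_j$, $b_j$, $j\in\N$, be distinct points forming a bounded subset of $\mathbb{C}$.

\textup{(i)} If the theta series of some marked system of cuts with these ends converges, then
\begin{equation}\label{cond}
\sum_{i\neq j}|\lambda_{ij}|<\infty .
\end{equation}
Conversely, if \eqref{cond} holds, then regular systems with these ends exist, and the theta series of every marked regular system converges.

\textup{(ii)} Take a marked regular system satisfying \eqref{cond}, and a characteristic $[H,\varepsilon]$ of multiplicity $m\geqslant0$. Then $Q_N$, $D_N^{1/2}$, $\Pi_N$ have limits $Q$, $D^{1/2}\neq0$, $\Pi\neq0$, and $W_N$ has a limit $W$ off the closure of the union of the cuts. The series $\theta[H,\varepsilon](t)$ converges absolutely for real $t$, and is entire in any finite set of variables $t_j$ belonging to isolated cuts. Its derivatives of order less than $m$ in these variables vanish at $t=0$, and
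\begin{multline}\label{thomae}
\frac{\partial}{\partial t_{j_1}}\cdots\frac{\partial}{\partial t_{j_m}}\theta[H,\varepsilon](t)\Big|_{t=0}\\
=\frac{D^{1/2}\,\Pi}{(4\pi\rmi)^m}\oint_{\aFr_{j_1}}\!\!\cdots\oint_{\aFr_{j_m}}
\prod_{p<p'}(x_p-x_{p'})^2\prod_{p=1}^mW(x_p)\,\rmd x_p .
\end{multline}
\end{teo}

\begin{rem}
For $m=0$ the formula reads $\theta[H,\varepsilon](0)=D^{1/2}\Pi$, and no cut has to be isolated. For finite $\N$ all the hypotheses hold automatically. By \eqref{classical}, formula \eqref{thomae} is then the formula of \cite{Ber}, written for a curve without a branch point at infinity and with the root of unity fixed. We prove this case first, because the exact normalization is needed later.
\end{rem}

\subsection{Finite genus}\label{ss:finite}
Let $N=\N$ be finite, and put $M_p(t)=\frac1{4\pi\rmi}\sum_jt_j\oint_{\aFr_j}x^pW\rmd x$. By Heine's formula for Hankel determinants, we have to show that the Taylor series of $\theta[H,\varepsilon]$ begins with
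\begin{equation}\label{hankel}
R\cdot D^{1/2}\,\Pi\,\det\big(M_{p+p'}(t)\big)_{p,p'=0}^{m-1},\qquad\text{where } R=1.
\end{equation}
The line bundle of the half-period is $(m-1)g^1_2+\sum_{e\in\I}e$. Its sections have a basis $x^p\psi$, $0\leqslant p<m$, with $\psi^2=W\rmd x$. The Riemann--Kempf theorem \cite{Kem} says that the lowest Taylor term is a non-zero multiple of the determinant of the products of these sections, viewed as linear forms in $t$. This gives \eqref{hankel} with some $R$, holomorphic in the branch points.

\emph{$R$ is constant.} By \eqref{classical} and the transformation formula for theta functions, $R^8$ does not depend on the homology basis. So it is a single-valued function of $2g+2$ distinct points divided into $\I$ and $\J$. It is invariant under scaling, since $D$, $\Pi$ and the determinant have degrees $0$, $m^2$ and $-m^2$.

Let two branch points collide. We may assume that they are the ends of a straight cut $\gamma_k$. Then $Q(n)+n_k^2\log(b_k-a_k)$ has a finite limit, whose real part is positive definite on $\{n_k=0\}$, see \cite[Ch.\,III]{Fay}. So the Taylor coefficients of $\theta[H,\varepsilon]$ are $O(\ell_k^{1/4})$ if $k\in H$, and $O(1)$ otherwise. This is the exact order of $\Pi$. The matrix $\omega$ has an invertible limit, so $D$ and the determinant in \eqref{hankel} have non-zero limits. Thus $R^8$ stays bounded. It extends to an entire scale invariant function, which is constant.

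\emph{$R=1$.} Shrink the cuts of a standard system to points $x_j$. Then $D\to1$ by a residue computation, and \eqref{energy} gives
\[
Q(n)=\sum_jn_j^2\log(4/\ell_j)-2\sum_{i\prec j}n_in_j\log(x_j-x_i)+o(|n|^2).
\]
Divide \eqref{hankel} by $\prod_{j\in H}\ell_j^{1/4}$ and write $\sigma_j=\sigma(a_j)$. In the limit, with all indices in $H$, the term of degree $m$ in $t$ of
\begin{equation}\label{lim1}
2^{-|H|/2}\sum_{\substack{n_j=\pm1/2\\ \sum n_j=0}}\rme^{\rmi n\cdot(t+\pi\varepsilon)}\prod_{i\prec j}(x_j-x_i)^{2n_in_j}
\end{equation}
equals
\begin{equation}\label{lim2}
R\prod_{i\prec j}(x_j-x_i)^{\sigma_i\sigma_j/2}\,
\det\Big(\frac12\sum_jt_j\Res_{x_j}x^{p+p'}\prod_i(x-x_i)^{\sigma_i}\Big).
\end{equation}
Suppose that neighbours $i\prec j$ in $H$ have opposite signs. Then $\varepsilon_i=\varepsilon_j$ by \eqref{signs}. Put $t_i=t_j=0$, multiply by $(x_j-x_i)^{1/2}$, and let $x_j\to x_i$. Both expressions tend to those for $H\setminus\{i,j\}$, with the same $R$. So we may assume that $|H|=2m$ and all $\sigma_j=-1$, that is $\varepsilon=(1,0,\dots,1,0)$ on $H$.

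Number $H$ from $1$ to $2m$ and put $t_1=t_3=\dots=0$. Let $x_{2p}-x_{2p-1}=h\to0$ for all $p$, and multiply by $h^{m/2}$. Then \eqref{lim1} tends to $\prod_p\sin(t_{2p}/2)$. In \eqref{lim2} the Vandermonde factors cancel, and the limit is $R\prod_p(t_{2p}/2)$. Hence $R=1$.

In particular, with $s_j=(-1)^{\varepsilon_j}$, every finite marked system satisfies
\begin{equation}\label{ising}
F_N(s):=\theta_N(\pi\varepsilon)=D_N^{1/2}\exp\Big(\frac18\sum_{i\prec j}\Lambda_{ij}s_is_j\Big).
\end{equation}
Identify a class in $\Lat_N/2\Lat_N$ with the set $S$ of its odd coordinates. In the notation of Lemma~\ref{L:cancel} we then have $F_N(s)=\sum_SA(S)\prod_{j\in S}s_j$.

\subsection{Necessity of the condition}
From now on $\N$ is infinite. Let $\mathcal{A}$ be the Banach algebra of absolutely convergent Fourier series on the compact group $\{\pm1\}^{\N}$. If the theta series converges, then $F_N\to F$ in $\mathcal{A}$. By \eqref{l2} the $L^2$-norm of $F$ is at least $1$. So there are a finite set $K$ and signs $s^0\in\{\pm1\}^K$ such that $F(s^0,s'')\neq0$ for all $s''\in\{\pm1\}^{\N\setminus K}$. For any $s'\in\{\pm1\}^K$, formula \eqref{ising} shows that
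\[
\frac{F_N(s',s'')\,F_N(s',-s'')}{F_N(s^0,s'')\,F_N(s^0,-s'')}
\]
is non-zero and independent of $N\supset K$. Hence $F$ has no zeros.

By Wiener's lemma $1/F\in\mathcal{A}$. Choose a function $P$ of finitely many $s_j$ with $\|1-P/F\|_{\mathcal A}<1$. Both $P$ and $P/F$ have logarithms in $\mathcal{A}$, so $F=\rme^\phi$ with $\phi\in\mathcal{A}$. Let superscripts indicate the signs that are reversed, and put
\[
\phi_{ij}(s)=s_is_j\big(\phi(s)-\phi(s^i)-\phi(s^j)+\phi(s^{ij})\big).
\]
By \eqref{ising}, $\exp\phi_{ij}(s)=\exp(\Lambda_{ij}/2)$ for all $s$. Also $|\phi_{ij}|\leqslant4\sum_{S\ni i,j}|\hat\phi(S)|<1$ for all but finitely many pairs. For these pairs $\phi_{ij}$ is constant, and so equals its mean $4\hat\phi(\{i,j\})$. Thus $1-\lambda_{ij}=\exp\big({-}8\hat\phi(\{i,j\})\big)$, and \eqref{cond} follows.

\subsection{Position of the cuts}
For the rest of the proof assume \eqref{cond}. The letter $C$ denotes constants independent of $N$. Since $\ell_i\ell_j\leqslant C|\lambda_{ij}|$, we have $\sum\ell_j<\infty$. Number the pairs so that $\ell_0\geqslant\ell_1\geqslant\cdots$, and write $[k]=\{0,\dots,k\}$. This numbering is unrelated to $\prec$.

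Fix $\kappa\geqslant1$. Let $d_k$ be the distance from $a_k$ to the nearest of the points $a_i$, $b_i$ with $i<k$, and put $\varrho_k=\kappa\ell_k/d_k$. If this distance is attained for the index $i$, then
\[
|\lambda_{ik}|\geqslant\frac{\ell_k\,\ell_i}{(d_k+\ell_k)(d_k+2\ell_i)}\geqslant\Big(\frac{\ell_k}{d_k+2\ell_k}\Big)^2.
\]
Hence
\begin{equation}\label{rho}
\sum_k\varrho_k^2<\infty .
\end{equation}
Fix $k_0\geqslant1$ such that $\varrho_k\leqslant1/10$ for $k>k_0$. For such $k$ and $i<k$, each of $|x-a_i|$ and $|x-b_i|$ varies by a factor at most $11/9$ on the disc $U_k=\{|x-a_k|\leqslant\kappa\ell_k\}$. Therefore
\begin{equation}\label{osc}
\log\frac{x-a_i}{x-b_i}\quad\text{varies by at most $C|\lambda_{ik}|$ on $U_k$.}
\end{equation}

We can now construct a regular system. Take $\kappa=1$. The circular arcs from $a_k$ to $b_k$ of diameter $\ell_k$ lie in $U_k$. They are level curves of $\arg\frac{x-a_k}{x-b_k}$, and the values fill an interval of length $\pi$. By \eqref{cond} and \eqref{osc}, for large $k$ one of these arcs misses all $U_l$ with $l>k$. Take it as $\gamma_k$. These cuts are disjoint and contain no other branch points.

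The finitely many remaining pairs are joined one at a time. Collapse each cut already chosen to a point. Since the diameters tend to zero, the quotient of the sphere is again a sphere by Moore's theorem \cite{Moo}. The complement of a countable subset of a sphere is arcwise connected. So the next pair can be joined by an arc which avoids the cuts, the other branch points and infinity.

From now on we fix any marked regular system, with constant $\kappa$. Thus $\gamma_k\subset U_k$.

\subsection{Adding a short cut}
\begin{lemma}\label{L:add}
Let $N'=N\cup\{k\}$ be a finite marked system. Suppose that the disc $|x-a_k|<d$ contains no branch point of $\Cur_N$, and that $\gamma_k$ lies in the disc $|x-a_k|\leqslant\varrho d$, where $\varrho\leqslant1/10$. Then
\begin{itemize}
\item[(a)] $|Q_{N'}(n)-Q_N(n)|\leqslant3\varrho^2q_N(n)$ for $n\in V_N$;
\item[(b)] $q_{N'}(n)\geqslant n_k^2\log\frac1{2\varrho}$ for $n\in V_{N'}$;
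\item[(c)] $w_{N'}\to w_N$ in $\ell^1$ when $\gamma_k$ shrinks along itself to $a_k$;
\item[(d)] $D_{N'}^{1/2}=\rme^{z}D_N^{1/2}$ with $|z|\leqslant\varrho^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $j_0\in N$. The cycles with indices in $N$ project to curves which avoid $\gamma_k$, and the same curves define the cycles of $\Cur_N$. Push these curves and the cuts of $N$ out of the disc $|x-a_k|\leqslant3d/4$, by an isotopy supported in the annulus $\{|x-a_k|<d\}\setminus\gamma_k$. No branch point moves, so no period changes. Now (b) follows from \eqref{annulus}.

Write the ends of $\gamma_k$ as $x_*\pm h$, so that $|h|\leqslant\varrho d/2$. Keep $x_*$ fixed and let $u=h^2$ vary in the disc $|u|<d^2/4$. Represent $\aFr_k$ by the circle $|x-x_*|=d/2$. The function $\sqrt{(x-x_*)^2-u}$ is holomorphic in $u$ on this circle and outside it. So $\omega$ is holomorphic in $u$. It is invertible also at $u=0$, where the differentials with zero $\aFr_k$-period are the holomorphic differentials of $\Cur_N$. Hence, for $0\ne n\in V_N$, the function $Q_{N'}(n)$ is holomorphic in $u$, has positive real part, and equals $Q_N(n)$ at $u=0$. The Schwarz lemma gives (a), with the constant $2\varrho^2/(1-\varrho^2)$.

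When $\gamma_k$ shrinks we may let $\varrho\to0$. The terms with $n_k=0$ converge in $\ell^1$ by (a). The sum of the moduli of the other terms tends to zero by (b) and \eqref{shift}. This proves (c). With \eqref{ising} it also gives $D_{N'}^{1/2}\to D_N^{1/2}$.

Finally, $D_{N'}^4$ is holomorphic in $u$ and has no zeros. When $|h|=d/4$, each of the points $x_*\pm h$ is at distance at least $d/2$ from the other branch points. Lemma~\ref{L:area} then gives $|\partial_h\log D_{N'}|\leqslant3/d$, that is $|\partial_u\log D_{N'}|\leqslant6/d^2$. By the maximum principle this bound holds for $|u|\leqslant d^2/16$. Integration from $u=0$ gives (d).
\end{proof}

\subsection{Convergence of the theta series}
Call a finite system \emph{intermediate} if it is a subsystem $N\supset[k_0]$ in which the last cut, when its index $k$ exceeds $k_0$, may be replaced by a subarc starting at $a_k$. Such a system is obtained from $[k_0]$ by adding cuts in increasing order of index, and Lemma~\ref{L:add} applies at each step with $\varrho=\varrho_k$.

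By \eqref{rho}, the limits $Q=\lim Q_N$ and $D^{1/2}=\lim D_N^{1/2}\neq0$ exist, and $D_N^{1/2}$ is bounded on intermediate systems. Put $\alpha=\prod_{k>k_0}(1-3\varrho_k^2)>0$. If the last non-zero coordinate of $n\in V_N$ has index $k>k_0$, then (a) and (b) give
\begin{equation}\label{last}
q_N(n)\geqslant\alpha\,n_k^2\log\frac1{2\varrho_k}.
\end{equation}

By \eqref{osc}, $|\Lambda_{ij}|\leqslant C|\lambda_{ij}|$ in all intermediate systems. Expanding the exponential in \eqref{ising}, we find numbers $A^*(S)$ independent of the system such that
\[
|A(S)|\leqslant A^*(S),\qquad\sum_SA^*(S)<\infty .
\]
So \eqref{l2} gives $\sum|w_N|^2\leqslant B$, with one constant $B$. Put $\mu=\mu(B)$.

Let $k_0\leqslant k_1\leqslant k_2$ and $N\supset[k_2]$. Apply Lemma~\ref{L:cancel} to $L=\Lat_N$, $L'=\Lat_{[k_1]}$ and $L''=\Lat_{[k_2]}$. By \eqref{last} and \eqref{shift}, $r''\leqslant\sqrt B\,\max_{k>k_2}(2\varrho_k)^\alpha$. Thus \eqref{boot} becomes
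\begin{equation}\label{boot2}
\sqrt\mu\,Y''\leqslant4YY''+\chi(k_2),
\end{equation}
where
\[
\chi(k_2)=\inf_{E\text{ finite}}\Big(\sum_{S\notin E}A^*(S)+2|E|B\max_{k>k_2}(2\varrho_k)^\alpha\Big).
\]
Note that $\chi(k_2)\to0$ as $k_2\to\infty$, and that neither $\chi$ nor $\mu$ depends on $k_1$ or $N$.

Fix $k_1$ with $\chi(k_1)<\mu/16$, and first take $k_2=k_1$. Then $Y''=Y$, and \eqref{boot2} excludes the value $Y=\sqrt\mu/8$. Every $N\supset[k_1]$ is reached from $[k_1]$ through intermediate systems, by growing its cuts from points one after another. Along this path $w$ is continuous in $\ell^1$ by Lemma~\ref{L:add}(c). So $Y$ is continuous, and it starts at $0$. Hence $Y<\sqrt\mu/8$ for all $N\supset[k_1]$.

For arbitrary $k_2\geqslant k_1$, inequality \eqref{boot2} now gives $Y''\leqslant2\chi(k_2)/\sqrt\mu$. Since $k_1$ is fixed, \eqref{l1} yields
\begin{equation}\label{tail}
\sum_{n\in\Lat_N\setminus\Lat_{[k_2]}}|w_N(n)|\leqslant C\chi(k_2)\qquad\text{for all }N\supset[k_2].
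\end{equation}
On $\Lat_{[k_2]}$ the functions $w_N$ converge pointwise and are dominated by $\exp(-\alpha q_{[k_2]})$. So $w_N\to\rme^{-Q}$ in $\ell^1(\Lat)$, and part (i) is proved.

\subsection{Passage to the limit}
Let $\Im t$ be bounded and supported on a fixed finite set of isolated cuts. Put $\varphi(n)=-2q_N(n,\delta)-n\cdot\Im t$. Since $q_N(\delta)$ is bounded, \eqref{annulus} gives $\varphi^2\leqslant Cq_N$. The term of \eqref{theta} with index $n+\delta$ is at most $C|w_N(n)|\rme^{\varphi(n)}$ in modulus. By the Cauchy--Schwarz inequality, \eqref{subgauss} and \eqref{tail}, the terms with $n\notin\Lat_{[k_2]}$ contribute at most $C\chi(k_2)^{1/2}$. The other terms converge by dominated convergence. So the series $\theta[H,\varepsilon](t)$ converges absolutely, and is the uniform limit of $\theta_N[H,\varepsilon](t)$ for such $t$. Hence the derivatives converge too.

For large $k$ the $k$-th factor of $W_N$ is $1+O(\ell_k)$, uniformly on compact sets away from the closure of the cuts. So $W_N$ converges uniformly on a loop $\aFr_j$ around an isolated cut. In $\Pi_N$ a pair $i,j\notin H$ contributes $\exp(\pm\Lambda_{ij}/8)$. A pair $i\in H$, $k\notin H$ contributes
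\[
\exp\Big({\pm}\frac18\int_{\gamma_k}\Big(\frac1{x-a_i}+\frac1{x-b_i}\Big)\rmd x\Big),
\]
which is $1+O(|\lambda_{ik}|)$ as $k\to\infty$. So $\Pi_N$ converges absolutely to a non-zero limit. Formula \eqref{thomae} now follows from Subsection~\ref{ss:finite}. This completes the proof of Theorem~\ref{T:main}. \qed

\section{Corollaries and applications}\label{s:cor}

\subsection{Real branch points}
Call a system \emph{real} if its cuts are coherently oriented arcs of one circle or line. Such a system is regular. A M\"obius map which sends the circle to the real axis, and a point of it off the cuts to infinity, makes every finite subsystem standard. We use the resulting marking. M\"obius maps preserve $\Lambda_{ij}>0$ and the energy \eqref{energy}, so unbounded families of real intervals are included as well.

By \eqref{energy}, $Q_N$ decreases as $N$ grows. So $Q$ always exists: $Q(n)$ is the infimum of the energies of the measures, carried by finitely many cuts, with charges $n_j$. Put $\Lambda=\sum_{i\prec j}\Lambda_{ij}$ and $|n|_1=\sum|n_j|$.

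\begin{cor}\label{C:real}
For a real system, $\sum_{n\in\Lat}\rme^{-Q(n)}<\infty$ if and only if $\Lambda<\infty$. In this case
\begin{equation}\label{moment}
\sum_{n\in\Lat}\rme^{-Q(n)}R^{|n|_1}\leqslant\exp\big((2R^2-1)\Lambda/8\big),\qquad R\geqslant1 .
\end{equation}
Every $\theta[H,\varepsilon]$ is then entire on $\ell^\infty(\N)$ and vanishes at $0$ to order exactly $m$. Formula \eqref{thomae} holds for all cuts, isolated or not, with $\aFr_j$ running along the two banks of $\gamma_j$. For $m=2$ the Hessian at $0$ has rank three.
\end{cor}
The last statement extends a theorem of \cite{Ber} to infinite genus.
\begin{proof}
Since $w_N$ increases to $\rme^{-Q}$, the first claim is Theorem~\ref{T:main}(i). For the same reason it suffices to prove \eqref{moment} for a finite standard system.

Let $\langle\cdot\rangle$ be the mean over $\varepsilon'\in\{0,1\}^N$. The substitution used in Lemma~\ref{L:cancel} gives Borchardt's relation
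$\theta(\pi\varepsilon;2Q)^2=\langle\theta(\pi\varepsilon';Q)\,\theta(\pi\varepsilon+\pi\varepsilon';Q)\rangle$.
By Jensen's inequality $\langle\log\theta(\pi\varepsilon';2^kQ)\rangle$ is non-decreasing in $k$. It tends to $0$, and at $k=0$ it equals $\frac12\log D$ by \eqref{ising}. Hence $D\leqslant1$ and $\theta(0)\leqslant\rme^{\Lambda/8}$.

Suppose $\theta(t)=0$ for a complex $t$. By Riemann's theorem, the bundle $\sum a_j-g^1_2$ twisted by $t$ has a non-zero section. On the two sheets it is given by functions $u_1$, $u_2$ holomorphic off the cuts. They vanish at infinity, are $O(|x-a_j|^{-1/2})$ at $a_j$, and are bounded at $b_j$. Their boundary values on $\gamma_j$ satisfy $u_1^\pm=\rme^{\rmi t_j}u_2^\mp$. Let $W_0=\prod\big(\frac{x-a_j}{x-b_j}\big)^{1/2}$. Integrating $u_1(x)\overline{u_2(\bar x)}\,W_0(x)=O(x^{-2})$ around the cuts gives
\[
\sum_j\rme^{\rmi t_j}\int_{\gamma_j}\big(|u_2^+|^2+|u_2^-|^2\big)|W_0|\,\rmd x=0,
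\]
and all the integrals are positive. Thus, for $S\subset N$, the function
\[
G_S(z)=\theta(0)^{-1}\sum_n\rme^{-Q(n)}z^{\sum_{j\in S}n_j}
\]
has only negative zeros. It is an entire function of order zero of $z+z^{-1}-2$. So $G_S(z)=\prod_k\big(1+p_k(z+z^{-1}-2)\big)$ with $0<p_k\leqslant\frac14$. By \eqref{ising}, $G_S(-1)\geqslant\rme^{-\Lambda/4}$, whence $\sum p_k\leqslant\Lambda/16$. For $R=\cosh x$ we obtain $G_S(\rme^{2x})\leqslant\exp((R^2-1)\Lambda/4)$. The mean of $\exp(2x\sum_{j\in S}n_j)$ over all $S$ is $\prod\cosh(xn_j)\geqslant R^{|n|_1}$. This proves \eqref{moment}.

Return to the given system. By the Cauchy--Schwarz inequality and \eqref{subgauss}, the sum in \eqref{moment} taken over $\Lat+\delta$ is finite as well. So $\theta[H,\varepsilon]$ is entire on $\ell^\infty$, and is the limit of $\theta_N[H,\varepsilon]$ uniformly on bounded sets. For fixed $j$ and $x\in\gamma_j$ we have $\big|\int_{\gamma_k}\rmd x'/(x-x')\big|\leqslant C_j\Lambda_{jk}$. Hence the product of the factors of $W$ with $k\neq j$ converges uniformly on $\gamma_j$, and \eqref{thomae} passes to the limit.

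It remains to see that $M_0,\dots,M_{2m-2}$ are linearly independent. Suppose $\oint_{\aFr_j}PW\rmd x=0$ for all $j$, where $\deg P\leqslant2m-2$. After a M\"obius map to the real axis, $P$ is again such a polynomial, and the jump of $W$ has constant argument on each cut. So the real and imaginary parts of $P$ have a zero on each cut. There are at least $2m$ cuts, so $P=0$. For $m=2$ the lowest term is a multiple of $M_0M_2-M_1^2$, which has rank three.
\end{proof}

\begin{exam}
Take the cuts $[j,\,j+\frac12j^{-\beta}]$, $j\geqslant1$, with $\beta\geqslant0$. Then $\Lambda_{ij}\asymp(ij)^{-\beta}(i-j)^{-2}$, so the theta series converges exactly when $\beta>1/2$. A common way to prove convergence, used in \cite{FKT}, is a diagonal bound $Q(n)\geqslant\sum_{j\neq j_0}c_jn_j^2$ with $\sum\rme^{-c_j}<\infty$. Here no such bound exists for $\beta\leqslant1$. Indeed, by \eqref{energy}, charges $\pm1$ on the cuts $j$ and $j+1$ have weight at least $j^{-2\beta}/C$, so the bound would force $\sum j^{-\beta}<\infty$.
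\end{exam}

\subsection{Hill operators}
Consider $-\rmd^2/\rmd x^2+U$ with a real potential $U$ of period $1$, shifted so that the spectrum starts at $0$. The cuts are $\gamma_0=[-\infty,0]$ and the closures $[a_j,b_j]$ of the open gaps.

\begin{cor}
For every real $U\in H^{-1}(\mathbb{R}/\mathbb{Z})$ the theta series of the spectral curve converges, and all conclusions of Corollary~\ref{C:real} hold.
\end{cor}
\begin{proof}
For these potentials $\sqrt{a_j}=\pi j+o(1)$, and the numbers $h_j=\sqrt{b_j}-\sqrt{a_j}$ are square summable, see \cite{KM,Kor}. The substitution $x=k^2$ gives $\Lambda_{0j}\leqslant Ch_j/j$ and $\Lambda_{ij}\leqslant Ch_ih_j(i-j)^{-2}$. Both families are summable.
\end{proof}

\subsection{Divergent series}
For a real system let $\Theta_K[H,\varepsilon]$ be the partial sum of the series $\theta[H,\varepsilon]$ over $\Lat_K+\delta$, where $K\supset H$ is finite. It is built from the form $Q$ of the whole system.

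\begin{teo}\label{T:div}
Take a real system in which all cuts but at most one are isolated; $\Lambda=\infty$ is allowed. Let $H$, $\varepsilon$ and the complex vector $t$ be supported on a finite set $K_0$ of isolated cuts. Then
\[
\tilde\theta[H,\varepsilon](t)=\lim_K\frac{\Theta_K[H,\varepsilon](t)}{\Theta_K[\emptyset,0](0)}
\]
exists and is entire. Its derivatives of order less than $m$ vanish at $0$. Those of order $m$ are given by \eqref{thomae}, with $D^{1/2}\Pi$ replaced by the non-zero limit of $\Pi_N\exp\big({-}\frac18\sum_{i\prec j}\Lambda_{ij}\big)$, the sum being taken over $N$.
\end{teo}
\begin{proof}
For a positive definite form $q$ on a lattice $L$ put
\[
\Psi(t,\zeta)=\frac1{\vartheta(0)}\sum_{n\in L}\rme^{-q(n-\rmi\zeta)+\rmi n\cdot t}=\rme^{q(\zeta)}f(x),\qquad x=t+2q(\zeta,\cdot).
\]
Let $t$ and $\zeta$ be real, and let $u$ be a real linear form. Replace $q$ by $q-hu^2$. At $h=0$,
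\[
\partial_h\log\Psi=\partial_u^2\log f(0)-\partial_u^2\log f(x)-\big(\partial_u\log f(x)+u(\zeta)\big)^2 .
\]
Expanding \eqref{RS} to second order in $x'$ gives $\partial_u^2\log f(x)\geqslant\partial_u^2\log f(0)$, as observed in \cite{RS}. So $\Psi$ does not increase when $q$ decreases.

For $K_0\subset K\subset N$ let $\Psi_{K,N}(t,z)$ be the value of $\Psi(t,z\delta)$ for the form $Q_N$ on $\Lat_K$. For real $t$ and $z$ it is non-increasing in $N$. It is also non-increasing in $K$, since removing an index $j$ from $K$ amounts to adding $hn_j^2$ to the form and letting $h\to\infty$. Hence
\[
\lim_K\lim_N\Psi_{K,N}=\lim_N\Psi_{N,N}.
\]
By \eqref{annulus}, $Q$ is positive definite on $V_K$, so the inner limit is the function $\Psi$ of $Q$ on $\Lat_K$. By \eqref{annulus} and \eqref{subgauss}, the $\Psi_{K,N}$ are locally uniformly bounded for complex $t$ and $z$. Vitali's theorem extends the equality of the limits to complex arguments. At $z=\rmi$ it says that $\tilde\theta[H,\varepsilon]$ exists and is the locally uniform limit of $\theta_N[H,\varepsilon]/\theta_N(0)$.

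Now divide the formula for $\Cur_N$ by \eqref{ising} with $\varepsilon=0$. The factor $D_N^{1/2}$ cancels. The cuts are disjoint arcs in a bounded part of a circle or line, so $\sum\ell_j<\infty$ and $W_N$ converges. In the remaining product a pair $i\in K_0$, $j\notin K_0$ contributes $1+O(\ell_j)$. A pair $i,j\notin K_0$ contributes $1$, unless the two cuts are separated on both sides by cuts from $H$. In that case it contributes $\rme^{-\Lambda_{ij}/4}=1+O(\ell_i\ell_j)$. So the product converges absolutely.
\end{proof}

\begin{exam}
For the periodic cuts $[j,j+\ell]$, $j\in\mathbb{Z}$, with $0<\ell<1$, the series diverges. If $\varepsilon$ has a single non-zero entry, Theorem~\ref{T:div} gives
\[
\tilde\theta[\emptyset,\varepsilon](0)=\prod_{j\geqslant1}\Big(1-\frac{\ell^2}{j^2}\Big)^{1/2}=\Big(\frac{\sin\pi\ell}{\pi\ell}\Big)^{1/2}.
\]
\end{exam}

\section{Conclusion and discussion}\label{s:concl}
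Theorem~\ref{T:main} replaces finiteness of the genus in the general Thomae formula by condition \eqref{cond}. The condition cannot be weakened: without it the theta series fails to converge for every system of cuts joining the given pairs. The branch points may be complex, and the cuts may accumulate on one another. For real branch points Corollary~\ref{C:real} allows derivatives with respect to all cuts, and Theorem~\ref{T:div} keeps the formula valid after the series has ceased to converge.

Some questions remain. For infinite non-real systems we have defined convergence through the curves $\Cur_N$, and differentiated only with respect to isolated cuts. For these systems we have also not proved that the right hand side of \eqref{thomae} is non-zero for some choice of indices. Finally, we have treated the partitions that separate all but finitely many pairs $\{a_j,b_j\}$. Other partitions, including those of infinite multiplicity, do not correspond to a coset of $\Lat$ and would require a further renormalization.

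\end{document}
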